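\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\vt{\vartheta}

\begin{document}

\title{Chemotaxis-competition systems with singular sensitivity:\\ Unconditional global existence, boundedness, and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi_1\nabla\cdot(\frac uw\nabla w)+u(a_1-b_1u-c_1v),&x\in\Omega,\\
v_t=\Delta v-\chi_2\nabla\cdot(\frac vw\nabla w)+v(a_2-b_2v-c_2u),&x\in\Omega,\\
\tau w_t=\Delta w-\mu w+\nu u+\lambda v,&x\in\Omega,\\
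\frac{\p u}{\p n}=\frac{\p v}{\p n}=\frac{\p w}{\p n}=0,&x\in\p\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, with $\tau\ge0$ and all other coefficients positive. We prove that every positive classical solution is global, with no condition on the dimension, the coefficients, or the size of the data. For $\tau=0$ we also prove that $u+v$ eventually lies between two positive constants independent of the data, provided that $N\le2$ or that $a_i>\mu(\chi_i-1)$ for $i=1,2$. For $\tau>0$ the same holds if $a_i>\mu\chi_i^2/4$ for $i=1,2$. These results answer questions of Kurt and Shen, including the corresponding questions on global existence for one species.
\end{abstract}

\section{Introduction and Main Results}

System \eqref{main} describes two competing populations, with densities $u$ and $v$, which are attracted by a chemical $w$ that both produce. The sensitivities $\chi_i/w$ go back to Keller and Segel \cite{KeSe}. The basic questions are whether quadratic death terms prevent blow-up, whether solutions remain bounded, and whether the total population survives.

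Consider first one species ($v\equiv0$) and $\tau=0$. Without the reaction term, solutions are bounded if $\chi_1<2/N$ \cite{FWY2} or $N=2$ \cite{FS}, and may blow up if $N\ge3$ \cite{NS}. With the reaction term and $N=2$, Fujie, Winkler and Yokota \cite{FWY1} proved global existence, and they proved boundedness when
\begin{equation}\label{old}
a_1>\begin{cases}\mu\chi_1^2/4&\text{if }\chi_1\le2,\\ \mu(\chi_1-1)&\text{if }\chi_1>2.\end{cases}
\end{equation}
For general $N$, Kurt and Shen \cite{KS1,KS2} obtained global existence, boundedness and persistence when $a_1$ is large and the initial function is not small.

For two species and $\tau=0$, the closest work is that of Kurt and Shen \cite{KS3}. They prove global existence, ultimate boundedness and pointwise persistence of $u+v$ under two hypotheses. Their (H1) requires $\min\{a_1,a_2\}$ to exceed a domain-dependent quantity larger than $\mu\max\{\chi_1,\chi_2\}$. Their (H2) requires a negative moment of $u+v$ to lie below a given threshold at some time. They ask whether (H2) can be dropped \cite[Remark 1.5]{KS3}. Their later stabilization theorem \cite{KS4} concerns solutions that are assumed to be global and bounded.\footnote{To our recollection, earlier versions of \cite{KS1,KS3} stated global existence without these restrictions. We refer to the revised arXiv versions, which impose them and list the unrestricted problem as open.}

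For $\tau=1$, one species and $N=2$, see \cite{AOTYM,ZZ}. Global classical solvability for $\tau=1$ in general dimension is listed as open in \cite{KS3}, even for one species. The more recent results known to us in higher dimensions, for this and related sensitivities, need weak chemotaxis or strong damping; see \cite{Le} and the accounts in \cite{CRS,Zh}.

Throughout, the initial data satisfy
\begin{equation}\label{data}
0\le u_0,v_0\in C^0(\bar\Omega),\quad u_0+v_0\not\equiv0,\quad\text{and, if }\tau>0,\quad w_0\in W^{1,\infty}(\Omega),\ \min_{\bar\Omega}w_0>0 .
\end{equation}
We use the standard local theory. It is recorded in \cite[Section 1]{KS3} for $\tau=0$ and $\tau=1$, and the contraction argument is the same for all $\tau>0$.

\begin{proposition}[Local existence]\label{local}
Data satisfying \eqref{data} generate a unique classical solution on a maximal interval $(0,T_{\max})$. On $(0,T_{\max})\times\bar\Omega$ the function $w$ is positive, and each of $u,v$ is positive unless its initial value, and hence the function itself, is identically zero. If $T_{\max}<\infty$, then
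\[
\limsup_{t\nearrow T_{\max}}\big(\|(u+v)(t)\|_\infty+\|w(t)\|_{W^{1,\infty}}+\|1/w(t)\|_\infty\big)=\infty .
\]
\end{proposition}

\subsection{Notations and assumptions}

Let $a_{\min},a_{\max}$ be the minimum and maximum of $a_1,a_2$, and let $\underline b,\bar b$ be those of $b_1,b_2,c_1,c_2$. Following \cite{KS3}, we work with the combined density. Put
\[
z=u+v,\quad m(t)=\int_\Omega z(t,x)\,dx,\quad f=\nu u+\lambda v,\quad B=\frac{\nabla w}{w},\quad V=\frac{\chi_1u+\chi_2v}{z}\,B .
\]
Then $f$ is comparable to $z$, $|V|\le\max\{\chi_1,\chi_2\}|B|$, $V\cdot n=0$ on $\p\Omega$, and
\begin{equation}\label{z}
z_t=\Delta z-\nabla\cdot(zV)+g,\qquad a_{\min}z-\bar bz^2\le g\le a_{\max}z-\underline bz^2 .
\end{equation}
Positive constants $c,C$ may change from line to line. They may depend on $\Omega$ and the coefficients, but not on the solution. Subscripts such as $C_\eta$ show further dependence.

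The following alternative assumptions are used only for the behavior as $t\to\infty$.

\medskip
\noindent{\bf (A1)} $\tau=0$ and $a_i>\mu(\chi_i-1)$ for $i=1,2$.

\noindent{\bf (A2)} $\tau=0$ and $N\le2$.

\noindent{\bf (A3)} $\tau>0$ and $a_i>\mu\chi_i^2/4$ for $i=1,2$.

\subsection{Main results and remarks}

Our first theorem says that bounds on the mass control the solution pointwise.

\begin{theorem}[Local $C^\theta$-bound and Harnack inequality]\label{T1}
Let $h\in(0,1]$, $\theta\in(0,1)$ and $\e,M>0$. There is $C=C(h,\theta,\e,M)$ with the following property. If $h<T<T_{\max}$, $m(T)\ge\e$, and $\int_\Omega(z+w)\le M$ on $[T-h,T]$, then
\[
\|u(T)\|_{C^\theta(\bar\Omega)}\le C\min_{\bar\Omega}u(T),\qquad \|v(T)\|_{C^\theta(\bar\Omega)}\le C\min_{\bar\Omega}v(T),
\]
and $\|w(T)\|_{W^{1,\infty}}+\|1/w(T)\|_\infty\le C$.
\end{theorem}

\begin{remark}
The damping bounds $z$ in a scale-invariant Morrey norm. Near any point there are then two possibilities. Either the scaled mass is small at some radius, or it is not small at many dyadic radii. In the second case each radius adds a fixed amount to $w$, so the sensitivity becomes small, and the damping makes the scaled mass small after all. An $\e$-regularity lemma finishes the proof.

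The observation that concentration weakens the sensitivity was used by Fujie and Senba \cite{FS} for $N=2$. The $\e$-regularity scheme with a backward heat kernel follows Caffarelli, Kohn and Nirenberg \cite{CKN}, and the logarithmic test function in Lemma \ref{accum} follows Moser \cite{Mo}.
\end{remark}

Our second theorem excludes finite-time blow-up.

\begin{theorem}[Global existence]\label{T2}
For all $N\ge1$, all $\tau\ge0$, all positive $\chi_i,a_i,b_i,c_i,\mu,\nu,\lambda$, and all data satisfying \eqref{data}, we have $T_{\max}=\infty$.
\end{theorem}

\begin{remark}
This removes both (H1) and (H2) from \cite[Theorem 1.3]{KS3}. With $v_0\equiv0$, it settles the one-species problem with constant coefficients raised in \cite{KS1} for $\tau=0$ and in \cite{KS3} for $\tau=1$.
\end{remark}

Our last theorem gives eventual bounds that do not depend on the data.

\begin{theorem}\label{T3}
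Assume {\bf (A1)}, {\bf (A2)} or {\bf (A3)}, and let $\theta\in(0,1)$. There are $M^*,m^*>0$ such that the following hold for all data satisfying \eqref{data}.
\begin{itemize}
\item[(1)] (Uniform boundedness) $\displaystyle\limsup_{t\to\infty}\big(\|u(t)\|_{C^\theta(\bar\Omega)}+\|v(t)\|_{C^\theta(\bar\Omega)}\big)\le M^*$.
\item[(2)] (Combined pointwise persistence) $\displaystyle\liminf_{t\to\infty}\min_{\bar\Omega}\,(u+v)(t)\ge m^*$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Since (H1) implies (A1), this answers the questions in \cite[Remark 1.5(2),(3)]{KS3}. For $\tau=0$, no condition remains when $N\le2$ or $\chi_1,\chi_2\le1$. For one species and $\chi_1<2$, (A1) is strictly weaker than \eqref{old}.
\item[(2)] The hypotheses of \cite[Theorem 2.2]{KS4} imply (A1). The convergence to the coexistence state proved there therefore holds for all data with $u_0\not\equiv0$ and $v_0\not\equiv0$.
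\item[(3)] We do not know whether (A1) can be dropped when $N\ge3$. We do not claim that (A3) is optimal: for one species, $N=2$, $\tau=1$ and $\chi_1>2$, the condition in \cite{ZZ} is weaker.
\end{itemize}
\end{remark}

Section 2 collects preliminary facts. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. The Appendix contains an estimate needed only when $\tau>0$.

\section{Preliminary lemmas}

We begin with two facts from linear theory. Let $K_s(x,y)$ be the Neumann heat kernel of $\Omega$, and let $P_s=e^{-\mu s}e^{s\Delta}$. See \cite{EI} for the upper bounds and \cite{CK} for the lower bound in the first lemma.

\begin{lemma}\label{kernel}
For each $s_0>0$ there are $c,C>0$ such that, for $0<s\le s_0$ and $x,y\in\bar\Omega$,
\[
K_s\ge cs^{-N/2}e^{-C|x-y|^2/s},\qquad K_s+\sqrt s\,|\nabla_xK_s|+s|\p_sK_s|\le Cs^{-N/2}e^{-c|x-y|^2/s}.
\]
In particular, $K_s\le C(\sqrt s+|x-y|)^{-N}$ and $|\nabla_xK_s|\le C(\sqrt s+|x-y|)^{-N-1}$.
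\end{lemma}

\begin{lemma}\label{linear}
Let $U\ge0$ be a classical solution of $U_t=\Delta U-\nabla\cdot(UW)+qU$ on $[0,\ell]\times\bar\Omega$, with $\p U/\p n=W\cdot n=0$ on $\p\Omega$, $|W|\le k$ and $q\le k$. Then $\|U(\ell)\|_\infty\le C\int_\Omega U(0)$. If also $|q|\le k$ and $\theta\in(0,1)$, then
\[
\|U(\ell)\|_{C^\theta(\bar\Omega)}\le C\int_\Omega U(0)\le C^2\min_{\bar\Omega}U(\ell).
\]
Here $C$ depends only on $\Omega,k,\ell,\theta$.
\end{lemma}

\begin{proof}
The mass grows at most like $e^{kt}$. The variation of constants formula and Lemma \ref{kernel} turn an $L^p$-bound into an $L^{\tilde p}$-bound at later times whenever $0\le1/p-1/\tilde p<1/N$. Finitely many steps give the $L^\infty$-bound. One more step, using the fractional power estimate \cite[Lemma 2.1]{HW}, gives the $C^\theta$-bound.

Even reflection in normal coordinates extends $U$ across $\p\Omega$ as a weak solution of a uniformly parabolic divergence-form equation with bounded coefficients. The Harnack inequality \cite{AS} therefore gives $\max U(\ell/2)\le C\min U(\ell)$. Finally, $\int_\Omega U(\ell/2)\ge e^{-k\ell}\int_\Omega U(0)$.
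\end{proof}

Next we construct cut-off functions. Write $\Omega_r(x_0)=\{x\in\Omega:|x-x_0|<r\}$.

\begin{lemma}\label{cutoff}
There is $r_\Omega>0$ such that for $x_0\in\bar\Omega$ and $0<r\le r_\Omega$ there is $\phi\in C^2(\bar\Omega;[0,1])$ with $\phi=1$ on $\Omega_{r/2}(x_0)$, $\phi=0$ on $\Omega\setminus\Omega_r(x_0)$, $\p\phi/\p n=0$ on $\p\Omega$, and $r|\nabla\phi|+r^2|\Delta\phi|\le C$.
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\p\Omega$, which is smooth near $\p\Omega$. Take a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,5/8]$ and to $0$ on $[7/8,\infty)$. The map $\Pi(x)=x-\zeta(8d/r)\,d\,\nabla d$ is constant along normals near $\p\Omega$, and it satisfies $|\Pi(x)-x|\le r/8$ and $|D\Pi|+r|D^2\Pi|\le C$. Put $\phi(x)=\zeta(|\Pi(x)-x_0|/r)$.
\end{proof}

Finally, we record three elementary properties of solutions.

\begin{lemma}\label{basic}
\begin{itemize}
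\item[(1)] If $s_*>0$ and $\tau s_*<t<T_{\max}$, then
\begin{equation}\label{rep}
w(t)=P_{s_*}w(t-\tau s_*)+\int_0^{s_*}P_sf(t-\tau s)\,ds .
\end{equation}
\item[(2)] For every Lipschitz function $\varphi\ge0$ on $\bar\Omega$,
\begin{equation}\label{log}
\int_\Omega\varphi|B|^2\le\int_\Omega\nabla\varphi\cdot B+\mu\int_\Omega\varphi+\tau\int_\Omega\varphi\,\p_t\ln w ,
\end{equation}
where the last term is absent if $\tau=0$.
\item[(3)] We have $m'\le a_{\max}m$, and $\int_\Omega(z+w)$ is bounded on $(0,T_{\max})$. There is $M_0$, independent of the data, such that every global solution satisfies $\int_\Omega(z+w)\le M_0$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), integrate $\frac d{ds}P_sw(t-\tau s)=-P_sf(t-\tau s)$. For (2), test the equation for $w$ with $\varphi/w$ and discard $\int_\Omega\varphi f/w\ge0$. For (3), use $m'\le a_{\max}m-\underline b\,m^2/|\Omega|$ and $\tau\frac d{dt}\int_\Omega w+\mu\int_\Omega w=\int_\Omega f$.
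\end{proof}

\section{Local estimates and proof of Theorem \ref{T1}}

In this section the hypotheses of Theorem \ref{T1} hold, and constants may also depend on $h,\e,M$. Translate time so that $[T-h,T]=[0,4\ell]$. Put $s_*=\ell/(1+\tau)$, and fix $r_0>0$ with $2r_0\le r_\Omega$ and $64r_0^2\le\ell$. Since $m\ge\e e^{-a_{\max}}$ on $[0,4\ell]$, formula \eqref{rep} and Lemma \ref{kernel} give a constant $\delta>0$ such that
\begin{equation}\label{delta}
w\ge\delta\quad\text{on }[\ell,4\ell]\times\bar\Omega .
\end{equation}

For $(t_0,x_0)\in(\ell,4\ell]\times\bar\Omega$ and $0<r\le\min\{2r_0,\sqrt{t_0-\ell}\}$, write $\Omega_r=\Omega_r(x_0)$ and $Q_r=(t_0-r^2,t_0)\times\Omega_r$. Define
\begin{gather*}
X(r)=r^{2-N}\Big(\sup_{t_0-r^2\le t\le t_0}\int_{\Omega_r}z(t)+\iint_{Q_r}z^2\Big),\\
A(r)=r^{-N}\iint_{Q_r}z,\qquad D(r)=r^{-N}\iint_{Q_r}|B|^2,\qquad L(r)=\inf_{Q_r}w\ge\delta .
\end{gather*}
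No constant below depends on $(t_0,x_0)$. For $\rho\le r$ we have
\begin{equation}\label{mono}
A(r)\le X(r),\qquad A(\rho)\le(\rho/r)^{-N}A(r),\qquad X(\rho)\le(\rho/r)^{2-N}X(r).
\end{equation}

\subsection{Scale-invariant bounds}

We first estimate the density in terms of the drift.

\begin{lemma}\label{mass}
For $r$ as above and $0<\vt\le1/2$,
\begin{align}
X(r/2)&\le C\big(1+D(r)\big),\label{X1}\\
X(\vt r)&\le C\vt^2A(r)+C_\vt D(r).\label{X2}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi$ be the product of the function in Lemma \ref{cutoff} and a cut-off in time, so that $\xi=1$ on $Q_{r/2}$, $\xi=0$ at $t=t_0-r^2$, and $|\xi_t|\le Cr^{-2}$. We test \eqref{z} with $\Psi=\xi^4H$, where $H>0$ is smooth and $\p H/\p n=0$. By Young's inequality, $zV\cdot\nabla\Psi\le\frac12\underline bz^2\Psi+C|B|^2|\nabla\Psi|^2/\Psi$. Hence
\begin{equation}\label{test}
\frac d{dt}\int_\Omega z\Psi+\frac{\underline b}2\int_\Omega z^2\Psi\le\int_\Omega z\,\mathcal L\Psi+C\int_\Omega|B|^2\frac{|\nabla\Psi|^2}{\Psi},\qquad\mathcal L=\p_t+\Delta+a_{\max}.
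\end{equation}

First take $H=1$. Then $|\nabla\Psi|^2/\Psi\le Cr^{-2}$ and $z\mathcal L\Psi\le Cr^{-2}z\xi^2\le\frac14\underline bz^2\Psi+Cr^{-4}$ on $Q_r$. Integrating \eqref{test} in time gives \eqref{X1}.

Next take $H=e^{a_{\max}(t_0-t)}K_{\vt^2r^2+t_0-t}(x,x_0)$, so that $\mathcal LH=0$. Then $\mathcal L\Psi=0$ on $Q_{r/2}$. On $Q_r\setminus Q_{r/2}$, Lemma \ref{kernel} gives $H+r|\nabla H|\le Cr^{-N}$. Thus $|\mathcal L\Psi|\le Cr^{-N-2}$ with $C$ independent of $\vt$. The same lemma gives $|\nabla\Psi|^2/\Psi\le C_\vt r^{-N-2}$ on $Q_r$, and $\Psi\ge c(\vt r)^{-N}$ on $Q_{\vt r}$. Integrating \eqref{test}, we obtain
\[
c(\vt r)^{-2}X(\vt r)\le Cr^{-2}A(r)+C_\vt r^{-2}D(r),
\]
which is \eqref{X2}.
\end{proof}

Apply \eqref{log} with $\varphi=\phi^2$, where $0\le\phi\le1$, $\phi=1$ on $\Omega_r$, $\phi=0$ outside $\Omega_{2r}$ and $|\nabla\phi|\le1/r$. Young's inequality and integration in time give
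\begin{equation}\label{cacc}
D(r)\le C+2\tau r^{-N}\int_{\Omega_{2r}}\Big(\ln\frac{w(t_0)}{w(t_0-r^2)}\Big)_+ .
\end{equation}

\begin{proposition}\label{crit}
There is $C_0\ge1$ such that $X(r)+D(r)\le C_0$ whenever $t_0\in[2\ell,4\ell]$ and $0<r\le r_0$.
\end{proposition}

For $\tau=0$ this follows at once from \eqref{cacc} and \eqref{X1}. The case $\tau>0$ is treated in the Appendix. In the rest of this section, $t_0\in[2\ell,4\ell]$.

\subsection{An $\e$-regularity lemma}

We now estimate the drift in terms of the density. To account for larger scales, put
\[
Y(r)=\max\Big\{r^{3/2},\ \sup_{r\le\rho\le r_0}(r/\rho)^{3/2}X(\rho)\Big\}\le C_0 .
\]

\begin{lemma}\label{drift}
For $\eta>0$ and $0<2r\le R\le r_0$,
\begin{align}
L(r)^2D(r)&\le\eta Y(r)+C_\eta Y(r)^{4/3},\label{D1}\\
L(r)^2D(r)&\le\eta Y(r)+C_\eta\big(r/R+(R/r)^{N+2}A(R)\big).\label{D2}
\end{align}
Moreover,
\begin{equation}\label{D3}
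|\nabla w(t_0,x_0)|\le C+C\int_0^{r_0}X(\rho)\rho^{-2}\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
First, let $0<\sigma\le(1+\tau)^{-1/2}$. Using \eqref{rep}, write $\nabla w=F_1+F_2$ on $Q_r$, where
\[
F_1(t)=\int_0^{\sigma^2r^2}\nabla P_s\big(\mathbf 1_{\Omega_{2r}}f(t-\tau s)\big)\,ds .
\]
Since $\|\nabla P_s\|_{L^2\to L^2}\le s^{-1/2}$, Minkowski's inequality gives $\|F_1\|_{L^2(Q_r)}\le C\sigma r\|z\|_{L^2(Q_{2r})}$. Thus
\[
r^{-N}\iint_{Q_r}|F_1|^2\le C\sigma^2X(2r)\le C\sigma^2Y(r).
\]
Fix $\sigma=\sigma(\eta)$ so that this is at most $\eta Y(r)/2$.

Next, for $t_0-r^2\le t\le t_0$, put $d(s,y)=\max\{|y-x_0|,\sqrt{r^2+(1+\tau)s}\}$ and
\[
I(t,\rho)=\int_0^{s_*}\!\!\int_\Omega\mathbf 1_{\{d(s,y)<\rho\}}\,z(t-\tau s,y)\,dy\,ds,\qquad J(t)=r+r\int_r^\infty I(t,\rho)\rho^{-N-2}\,d\rho .
\]
The first term in \eqref{rep} has bounded gradient. The other contributions to $F_2$ have $s\ge\sigma^2r^2$ or $|y-x_0|\ge2r$. In both cases $\sqrt s+|x-y|\ge c\sigma d(s,y)$ for $x\in\Omega_r$. Lemma \ref{kernel} and the identity $d^{-N-1}=(N+1)\int_d^\infty\rho^{-N-2}d\rho$ therefore give $|F_2(t,x)|\le C_\eta J(t)/r$. Consequently,
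\begin{equation}\label{DJ}
L(r)^2D(r)\le r^{-N}\iint_{Q_r}|\nabla w|^2\le\eta Y(r)+C_\eta r^{-2}\int_{t_0-r^2}^{t_0}J(t)^2\,dt .
\end{equation}

If $d(s,y)<\rho\le r_0$, then $y\in\Omega_\rho$, $s<\rho^2$ and $t-\tau s>t_0-\rho^2$. Hence
\begin{equation}\label{I}
I(t,\rho)\le\rho^NX(\rho),\qquad\int_{t_0-r^2}^{t_0}I(t,\rho)\,dt\le\rho^{N+2}A(\rho)\qquad(\rho\le r_0),
\end{equation}
while $I\le M$ for all $\rho$. Substituting $\rho=r\varsigma$ and splitting at $\varsigma=Y(r)^{-2/3}$, we find
\[
J(t)\le Cr+\int_0^\infty\min\{Y(r)\varsigma^{3/2},C_0\}\,\varsigma^{-2}\,d\varsigma\le CY(r)^{2/3}.
\]
With \eqref{DJ}, this proves \eqref{D1}.

It also shows that $J\le C$. Since $I(t,\rho)\le C\rho^N$ for all $\rho$, splitting the integral defining $J$ at $\rho=R$ gives
\[
J(t)^2\le CJ(t)\le Cr/R+Cr^{-N}I(t,R).
\]
Now \eqref{D2} follows from \eqref{DJ} and \eqref{I}.

Finally, set $r=0$ in the definitions of $d$ and $I$. The same kernel estimate gives $|\nabla w(t_0,x_0)|\le C+C\int_0^\infty I(t_0,\rho)\rho^{-N-2}d\rho$, and \eqref{D3} follows.
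\end{proof}

\begin{lemma}\label{eps}
There is $\e_0>0$ such that, if $X(R)\le\e_0$ for some $0<R\le r_0/2$, then $|\nabla w(t_0,x_0)|\le CR^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{X2}, \eqref{D1} and $A(r)\le Y(r)$, for $r\le r_0/2$ we have
\[
X(\vt r)\le\big(C\vt^2+C_\vt\delta^{-2}\eta+C_\vt C_\eta\delta^{-2}Y(r)^{1/3}\big)Y(r).
\]
Choose first $\vt$, then $\eta$, and then $\e_1\in(0,1)$ so small that
\begin{equation}\label{step}
Y(r)\le\e_1\quad\Longrightarrow\quad X(\vt r)\le\vt^{3/2}Y(r).
\end{equation}
Put $\beta=(\e_1/C_0)^{2/3}$ and $\e_0=(\vt\beta)^N$. We claim that
\begin{equation}\label{decay}
X(\rho)\le C_0(\rho/R)^{3/2}\qquad\text{for }0<\rho\le r_0 .
\end{equation}
This holds on $[R,r_0]$ by Proposition \ref{crit}, and on $[\vt\beta R,R]$ by \eqref{mono}. Suppose it holds on $[\vt^j\beta R,r_0]$ for some $j\ge1$. For $r\in[\vt^j\beta R,\beta R]$ we then have $Y(r)\le C_0(r/R)^{3/2}\le\e_1$. So \eqref{step} extends \eqref{decay} to $[\vt^{j+1}\beta R,r_0]$. The claim follows by induction, and \eqref{D3} completes the proof.
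\end{proof}

\subsection{Accumulation of the signal and proof of Theorem \ref{T1}}

It remains to find a radius, bounded away from zero, at which $X$ is small. Put $R_j=2^{-j}r_0$.

\begin{lemma}\label{accum}
For each $\alpha>0$ there are $\kappa\in(0,1/2)$ and $c_\alpha>0$ such that, for every integer $k\ge1$,
\[
A(R_j)\ge\alpha\ \text{ for }j=1,\dots,k\quad\Longrightarrow\quad L(\kappa R_k)\ge c_\alpha k .
\]
\end{lemma}

\begin{proof}
First, fix $\kappa\in(0,1/2)$ with $4\kappa^2C_0\le\alpha$, and let $R=R_j$ with $j\le k$. By Proposition \ref{crit}, the integral of $z$ over $Q'=(t_0-R^2,t_0-2\kappa^2R^2)\times\Omega_R$ is at least $\alpha R^N/2$. Let $\omega_N$ be the volume of the unit ball, and put
\[
\alpha_1=\frac{\alpha}{4\omega_N},\qquad\alpha_2=\frac{\alpha^2}{16C_0},\qquad E=\{(t,x)\in Q':R^2z\ge\alpha_1\}.
\]
Then $\alpha R^N/4\le\iint_Ez\le(|E|\,C_0R^{N-2})^{1/2}$, so $|E|\ge\alpha_2R^{N+2}$. Hence there is $t_1\in(t_0-R^2,t_0-2\kappa^2R^2)$ with
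\begin{equation}\label{slice}
|\{x\in\Omega_R:R^2z(t_1,x)\ge\alpha_1\}|\ge\alpha_2R^N .
\end{equation}

Next we show that part of this mass survives until time $t_0$. Let $\phi$ be the cut-off of Lemma \ref{cutoff} for the radius $2R$. For $\Lambda>0$, put
\[
\ell_\Lambda=\ln(1+\Lambda R^2z),\qquad\tilde V=\frac{\Lambda R^2z}{1+\Lambda R^2z}\,V .
\]
By \eqref{z} and the inequality $(p-p_1)\cdot(p-p_2)\ge-\frac14|p_1-p_2|^2$ for vectors,
\begin{align*}
\frac d{dt}\int_\Omega\phi^2\ell_\Lambda
&\ge\int_\Omega(\phi\nabla\ell_\Lambda-\phi\tilde V)\cdot(\phi\nabla\ell_\Lambda-2\nabla\phi)-\bar b\int_\Omega\phi^2z\\
&\ge-C\int_{\Omega_{2R}}\big(R^{-2}+|B|^2+z\big),
\end{align*}
where $C$ does not depend on $\Lambda$. By \eqref{slice} and Proposition \ref{crit}, for $t_1\le t\le t_0$,
\[
\Lambda R^2\int_{\Omega_{2R}}z(t)\ge\int_\Omega\phi^2\ell_\Lambda(t)\ge\big(\alpha_2\ln(1+\Lambda\alpha_1)-C\big)R^N .
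\]
Choosing $\Lambda=\Lambda(\alpha)$ large, we obtain
\begin{equation}\label{survive}
\int_{\Omega_{2R_j}}z(t)\ge\Lambda^{-1}R_j^{N-2}\qquad\text{for }t_0-2\kappa^2R_j^2\le t\le t_0,\quad 1\le j\le k .
\end{equation}

Finally, let $(t,x)\in Q_{\kappa R_k}$ and $s_j=\kappa^2R_j^2/(1+\tau)$. For $s\in(s_j/2,s_j)$, estimate \eqref{survive} applies at time $t-\tau s$. The lower bound in Lemma \ref{kernel} gives $(P_sf(t-\tau s))(x)\ge c'_\alpha R_j^{-2}$. The $k$ intervals $(s_j/2,s_j)$ are disjoint subsets of $(0,s_*)$, and each contributes at least a constant $c_\alpha>0$ to \eqref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First, \eqref{X2} and \eqref{D1} with $\eta=1$ give $X(\vt r)\le C\vt^2+C_\vt L(r)^{-2}$. So there are $\vt_1\in(0,1/2]$ and $L_*>0$ such that
\begin{equation}\label{alt1}
r\le r_0/2,\quad L(r)\ge L_*\quad\Longrightarrow\quad X(\vt_1r)\le\e_0 .
\end{equation}

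Next, let $R\le r_0$, $\vt_2\le1/2$ and $r=\vt_2R$. By \eqref{X2} with $\vt=1/2$, \eqref{mono} and \eqref{D2},
\[
X(r/2)\le C\eta+C_\eta\big(\vt_2+\vt_2^{-N-2}A(R)\big).
\]
Choosing $\eta$, then $\vt_2$, and then $\alpha>0$ small, we get
\begin{equation}\label{alt2}
R\le r_0,\quad A(R)\le\alpha\quad\Longrightarrow\quad X(\vt_2R/2)\le\e_0 .
\end{equation}

Now take $\kappa,c_\alpha$ from Lemma \ref{accum}, and fix an integer $k\ge L_*/c_\alpha$. If $A(R_j)\le\alpha$ for some $1\le j\le k$, apply \eqref{alt2}. Otherwise $L(\kappa R_k)\ge L_*$, and we apply \eqref{alt1}. In both cases $X(R)\le\e_0$ for some $R$ with
\[
\min\{\vt_1\kappa,\vt_2/2\}R_k\le R\le r_0/2 .
\]
The lower bound does not depend on $(t_0,x_0)$ or on the solution. By Lemma \ref{eps}, $|\nabla w|\le C$ on $[2\ell,4\ell]\times\bar\Omega$. Together with \eqref{delta} and $\int_\Omega w\le M$, this gives the assertions on $w$, and also $|B|\le C$ on that set.

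Finally, apply Lemma \ref{linear} to $u$, with $W=\chi_1B$ and $q=a_1-b_1u-c_1v\le a_1$, and likewise to $v$. Its first part gives $z\le C$ on $[3\ell,4\ell]\times\bar\Omega$. Hence $|q|\le C$ there, and its second part gives the assertions on $u$ and $v$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Theorem \ref{T1} reduces both results to lower bounds for the mass. We write $\langle\varphi\rangle=|\Omega|^{-1}\int_\Omega\varphi$.

\subsection{Global existence and proof of Theorem \ref{T2}}

We use a logarithmic functional of the kind found in \cite{AOTYM,FWY1,KS3}. If $u_0\not\equiv0$, put $k=\tau\chi_1^2/4$ and $\Sigma_u(t)=\exp\langle\ln u+k\ln w\rangle$. By Jensen's inequality,
\begin{equation}\label{S1}
(\min u)(\min w)^k\le\Sigma_u\le\langle u\rangle\langle w\rangle^k .
\end{equation}
Testing the equation for $u$ with $1/u$ gives $\frac d{dt}\langle\ln u\rangle\ge a_1-\frac14\chi_1^2\langle|B|^2\rangle-\bar b\langle z\rangle$. By \eqref{log} with $\varphi=1$,
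\begin{equation}\label{S2}
(\ln\Sigma_u)'\ge a_1-\tfrac14\mu\chi_1^2-\bar b\,m/|\Omega| .
\end{equation}
We define $\Sigma_v$ in the same way, using $\chi_2$.

\begin{proof}[Proof of Theorem \ref{T2}]
By symmetry we may assume $u_0\not\equiv0$. Suppose that $T_{\max}<\infty$. By Lemma \ref{basic}(3), \eqref{S2} and \eqref{S1}, the mass $m$ has a positive lower bound on $[T_{\max}/2,T_{\max})$. Apply Theorem \ref{T1} with $h=\min\{1,T_{\max}/4\}$. Since $\min u+\min v\le m/|\Omega|$, it bounds $\|z\|_\infty+\|w\|_{W^{1,\infty}}+\|1/w\|_\infty$ on that interval. This contradicts Proposition \ref{local}.
\end{proof}

\subsection{Growth of small populations and proof of Theorem \ref{T3}}

Under each of (A1)--(A3) we find a measure of population size that grows exponentially while $m$ is small. Under (A3) it is supplied by \eqref{S2}. Under (A1) we modify the negative moments used in \cite{FWY1,KS1,KS3}. We allow positive exponents, and we truncate the power so that the competition terms are controlled by the mass alone.

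\begin{lemma}\label{mean}
Let $\tau=0$ and $a_1>\mu(\chi_1-1)$. There are $\e,\gamma>0$ such that, for each solution with $u_0\not\equiv0$, there is $S_u\in C^1((0,\infty))$ with $\min u\le S_u\le\langle u\rangle$, and with $S_u'\ge\gamma S_u$ whenever $m\le\e$.
\end{lemma}

\begin{proof}
Write $a=a_1$ and $\chi=\chi_1$. Choose $\kappa\ne1$ with $(\chi-1)_+<\kappa<\min\{\chi,a/\mu\}$. Put $p=1-\kappa$ and $\beta=(\chi+p)/2$. Then $0\ne p<1$ and $1/2<\beta<1$.

First, define for $s\in\R$
\[
\omega(s)=\min\{e^{ps},1\},\qquad
\psi(s)=\begin{cases}\omega(s)&\text{if }p>0,\\ \omega(s)+\chi\min\{(-s)_+,\chi\}&\text{if }p<0.\end{cases}
\]
The function $\psi$ is bounded and Lipschitz, and away from its corners
\begin{equation}\label{quad}
|\chi\omega+\psi'|\le2\beta\sqrt{\omega\psi}.
\end{equation}
Indeed, equality holds where $ps<0$. If $p>0$ and $s>0$, it reads $\chi\le\chi+p$. If $p<0$ and $-\chi<s<0$, the left side is zero. If $p<0$ and $s<-\chi$, it reads $\chi\le2\beta\sqrt{1+\chi^2}$.

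Next, define $\Phi\in C^2(\R)$ by
\[
\Phi'(s)=\int_0^\infty e^{-r}\omega(s+r)\,dr,\qquad\Phi(s)\to0\ \text{ as }ps\to-\infty .
\]
Then $0<\Phi'\le1$ and $\Phi'-\Phi''=\omega$. As $ps\to-\infty$, we have $\Phi'/\omega\to1/\kappa$, and hence $|\Phi|/\omega\to1/(\kappa|p|)$. As $ps\to+\infty$, we have $\Phi'\to1$. So $\Phi$ has constant sign, $|\Phi|$ is a monotone bijection of $\R$ onto $(0,\infty)$, and $\Phi'\le C\omega\le C^2|\Phi|$.

The function $a\Phi'-\mu\psi$ is bounded. As $|\Phi|\to0$, its ratio to $|\Phi|$ tends to $3\gamma_0:=|p|(a-\mu\kappa)>0$. It follows that
\begin{equation}\label{Phi}
(\Phi')^2/|\Phi|\le C\omega,\qquad a\Phi'-\mu\psi\ge2\gamma_0|\Phi|-C|\Phi|^{1+2/N}\qquad\text{on }\R .
\end{equation}

Now let $\eta>0$ be a small constant, fixed below. Define $\sigma(t)$ by
\[
\int_\Omega|\Phi(y)|=\eta,\qquad y=\ln u-\sigma(t).
\]
By the implicit function theorem, $\sigma$ is $C^1$. Below, $\Phi,\omega,\psi$ and their derivatives are evaluated at $y$. Differentiating the constraint and using $\nabla(\Phi'/u)=-\omega\nabla y/u$, we get
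\[
\sigma'\int_\Omega\Phi'=\int_\Omega\Phi'\,\frac{u_t}u\ge\int_\Omega\omega\big(|\nabla y|^2-\chi\nabla y\cdot B\big)+a\int_\Omega\Phi'-\bar b\,m .
\]
By \eqref{log} with $\varphi=\psi(y)$, the integral $\int_\Omega(\psi|B|^2-\psi'\nabla y\cdot B-\mu\psi)$ is nonpositive. Add it to the right side, and put $G=|\Phi(y)|^{1/2}$. Then \eqref{quad} and \eqref{Phi} give
\begin{align*}
\sigma'\int_\Omega\Phi'&\ge(1-\beta^2)\int_\Omega\omega|\nabla y|^2+\int_\Omega(a\Phi'-\mu\psi)-\bar b\,m\\
&\ge c\int_\Omega|\nabla G|^2+2\gamma_0\eta-C\int_\Omega G^{2+4/N}-\bar b\,m .
\end{align*}
By the Gagliardo--Nirenberg inequality, $\int_\Omega G^{2+4/N}\le C\eta^{2/N}(\int_\Omega|\nabla G|^2+\eta)$. So we can fix $\eta$, independently of the solution, such that $\sigma'\int_\Omega\Phi'\ge\gamma_0\eta-\bar bm$. Since $0<\Phi'\le1$,
\[
m\le\e:=\frac{\gamma_0\eta}{2\bar b}\quad\Longrightarrow\quad\sigma'\ge\gamma:=\frac{\gamma_0\eta}{2|\Omega|}.
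\]

Finally, let $s_\eta$ solve $|\Phi(s_\eta)|=\eta/|\Omega|$, and put $S_u=e^{\sigma+s_\eta}$. The function $F(r)=\Phi(\ln r-\sigma)$ is increasing and concave, because $r^2F''=-\omega$. Also $\langle F(u)\rangle=F(S_u)$. Monotonicity and Jensen's inequality give $\min u\le S_u\le\langle u\rangle$.
\end{proof}

In the plane, the logarithmic singularity of the Green function makes any condition on $a_1,a_2$ unnecessary.

\begin{lemma}\label{plane}
Assume {\bf (A2)}. There are $k,\e,\gamma>0$ such that $S=m^{1+k}\|z\|_{L^3}^{-k}$ satisfies $S'\ge\gamma S$ whenever $m\le\e$.
\end{lemma}

\begin{proof}
Put $G=(z/m)^{3/2}$ and $H=\|G\|_{L^2}$. First we show that, for every $\eta>0$,
\begin{equation}\label{sub}
\|B\|_\infty^2\le\eta H+C_\eta .
\end{equation}
If $N=1$, this follows from $|w_x|\le\int_\Omega|w_{xx}|\le Cm$ and $w\ge cm$. If $N=2$, formula \eqref{rep} with $s_*=1$ and Lemma \ref{kernel} give
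\[
|\nabla w(x)|\le C\int_\Omega\frac{z(y)}{|x-y|}\,dy,\qquad w(x)\ge c\int_\Omega\Big(1+\ln_+\frac1{|x-y|}\Big)z(y)\,dy\ge cm .
\]
Split the first integral at $|x-y|=r\le1$. Use H\"older's inequality on the inner part, and the monotonicity of $d\mapsto d(1+\ln_+(1/d))$ on the outer part. This gives
\[
\|B\|_\infty\le Cr^{1/3}H^{2/3}+\frac{C}{r(1+\ln(1/r))}.
\]
For fixed $\sigma\in(0,1)$, the choice $r=\sigma^3H^{-1/2}$ gives $\|B\|_\infty\le(C\sigma+o(1))H^{1/2}$ as $H\to\infty$. For bounded $H$, take $r=1$. This proves \eqref{sub}.

Next, testing \eqref{z} with $z^2$ gives
\[
\frac13\frac d{dt}\int_\Omega z^3\le-\int_\Omega z|\nabla z|^2+\big(\|V\|_\infty^2+a_{\max}\big)\int_\Omega z^3 .
\]
Since $\int_\Omega z/m=1$ and $N\le2$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
H^5\le\int_\Omega G^4\le C\big(\|\nabla G\|_{L^2}^2+H^2\big)H^2 .
\]
Thus $\int_\Omega z|\nabla z|^2\ge(cH-C)\int_\Omega z^3$. By \eqref{sub}, there are $c_*,C_*>0$ with $(\ln\|z\|_{L^3})'\le-c_*H+C_*$.

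Finally, $\int_\Omega z^2\le m^2H$, so $(\ln m)'\ge a_{\min}-\bar bmH$. Therefore
\[
(\ln S)'\ge a_{\min}-kC_*+\big(kc_*-(1+k)\bar bm\big)H .
\]
Take $k=a_{\min}/(2C_*)$, $\e=kc_*/((1+k)\bar b)$ and $\gamma=a_{\min}/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} and Lemma \ref{basic}(3), there is $t_*>1$, depending on the solution, such that $\int_\Omega(z+w)\le M_0$ on $[t_*-1,\infty)$.

Under (A1), put $S=S_u+S_v$, applying Lemma \ref{mean} to each species. Under (A2), take $S$ from Lemma \ref{plane}. Under (A3), put $S=\Sigma_u+\Sigma_v$. A species that vanishes identically contributes zero. In each case $S$ is a positive $C^1$ function, and there are $\e,\gamma,K>0$, independent of the data, such that for $t\ge t_*$:
\begin{itemize}
\item[(i)] $S'\ge\gamma S$ if $m\le\e$;
\item[(ii)] $S\le Km$;
\item[(iii)] $S\ge1/K$ if $m\ge\e$.
\end{itemize}
Property (i) comes from Lemma \ref{mean}, Lemma \ref{plane} or \eqref{S2}, respectively. Property (ii) comes from Lemma \ref{mean}, H\"older's inequality or \eqref{S1}. For (iii), apply Theorem \ref{T1} with $h=1$ and $M=M_0$. It gives $\min u+\min v\ge c$, $\|z\|_\infty\le C$ and $\min w\ge c$ whenever $m\ge\e$.

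By (iii) and (i), $S'\ge\gamma S$ whenever $S<1/K$. So $S$ reaches $[1/K,\infty)$ in finite time and stays there. By (ii), $m\ge K^{-2}$ for all large $t$. Theorem \ref{T1}, now with $K^{-2}$ in place of $\e$, gives for all large $t$
\[
\frac1{K^2|\Omega|}\le\|u(t)\|_{C^\theta(\bar\Omega)}+\|v(t)\|_{C^\theta(\bar\Omega)}\le C\min_{\bar\Omega}z(t)\le\frac{CM_0}{|\Omega|}.
\]
This proves (1) and (2).
\end{proof}

\section{Appendix: Proof of Proposition \ref{crit} for $\tau>0$}

We use the setting of Section 3, but only \eqref{delta}, \eqref{X1} and \eqref{cacc} among its results. For $\varphi\ge0$, put
\[
\|\varphi\|_*=\sup_{x\in\bar\Omega,\ 0<r\le1}r^{2-N}\int_{\Omega_r(x)}\varphi .
\]
Allowing centers $x\in\R^N$ changes this by at most a constant factor. For $0<s\le1/\tau$, Lemma \ref{kernel} gives
\begin{equation}\label{morrey}
\|P_s\varphi\|_*\le C\|\varphi\|_*,\qquad\|\p_sP_s\varphi\|_\infty\le C\min\big\{s^{-2}\|\varphi\|_*,\ s^{-1-N/2}\|\varphi\|_{L^1}\big\}.
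\end{equation}
The first bound holds because $P_s\varphi$ is dominated by a Gaussian average of translates of $\varphi$, extended by zero. For the second, sum the Gaussian over a lattice of mesh $\min\{\sqrt s,1\}$.

\begin{proof}[Proof of Proposition \ref{crit} for $\tau>0$]
Let $\mathcal M=\sup_{\ell<t\le4\ell}(t-\ell)^N\|z(t)\|_*$. This is finite because $z$ is continuous on $[0,4\ell]\times\bar\Omega$. Fix $(t_0,x_0)\in(\ell,4\ell]\times\bar\Omega$, and put
\[
d=t_0-\ell<1,\qquad t_1=t_0-d/2,\qquad r_d=\min\{2r_0,\sqrt d/4\}.
\]
Then $\|f(s)\|_*\le Cd^{-N}\mathcal M$ for $s\in[t_1,t_0]$.

First, let $r\le r_d$. For $t\in[t_0-r^2,t_0]$, write $w=w_1+w_2$, where
\begin{align*}
w_1(t)&=P_{(t-t_1)/\tau}w(t_1)+\frac1\tau\int_{t_1}^{t_0-2r^2}P_{(t-s)/\tau}f(s)\,ds,\\
w_2(t)&=\frac1\tau\int_{t_0-2r^2}^tP_{(t-s)/\tau}f(s)\,ds\ge0 .
\end{align*}
By \eqref{morrey}, $\int_{\Omega_{2r}}w_2(t_0)\le Cr^Nd^{-N}\mathcal M$ and
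\[
|\p_tw_1|\le Cd^{-1-N/2}+Cd^{-N}\mathcal M\int_{r^2}^\infty s^{-2}\,ds\le Cr^{-2}d^{-N}(1+\mathcal M).
\]
Hence
\[
\int_{\Omega_{2r}}\big(w(t_0)-w(t_0-r^2)\big)_+\le Cr^Nd^{-N}(1+\mathcal M).
\]

Next, for $p,q\ge\delta$ we have $(\ln(p/q))_+\le\ln(1+(p-q)_+/\delta)\le((p-q)_+/\delta)^{1/2}$. So \eqref{cacc}, the Cauchy--Schwarz inequality and \eqref{X1} give
\begin{equation}\label{absorb}
D(r)+X(r/2)\le Cd^{-N/2}(1+\mathcal M)^{1/2}\qquad\text{for }0<r\le r_d .
\end{equation}

Finally, for $r_d/2\le\rho\le1$ the mass bound gives $\rho^{2-N}\int_{\Omega_\rho}z(t_0)\le Cd^{-N/2}$. Combining this with \eqref{absorb} and taking the supremum over $(t_0,x_0)$, we obtain $\mathcal M\le C(1+\mathcal M)^{1/2}$. Thus $\mathcal M\le C$. If $t_0\ge2\ell$, then $d\ge\ell$ and $r_d=2r_0$, and the proposition follows from \eqref{absorb}.
\end{proof}

\end{document}
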